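\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}

\title{Covariant Irreducible Representations of Flows\\ on Simple \Cs-algebras}
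\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which flows on a unital separable simple \Cs-algebra can be unitarily implemented in an irreducible representation. Such a representation fails to exist exactly when the automorphism at some time is implemented by a unitary of the algebra that the flow does not fix. In particular, every outer flow has a covariant irreducible representation. Neither nuclearity nor any regularity of the flow is assumed. The proof resembles in outline a tensor product method by which Hern\'andez Palomares and Mukohara derived proper outerness from outerness. It uses the resonance phenomenon of Houdayer and Marrakchi, and a purification procedure in the standard form. As applications, every flow on a UHF algebra has arbitrarily small inner perturbations with an invariant pure state, and an outer flow with simple crossed product has an irreducible representation that induces irreducibly.
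\end{abstract}

\section{Introduction}

A representation $\pi$ of a \Cs-algebra $A$ is \emph{covariant} for a flow $\alpha$ if there is a strongly continuous unitary group $U$ with $\pi\circ\alpha_t=\Ad U_t\circ\pi$. Covariant representations always exist, but irreducible ones need not. The problem of deciding when they do goes back to Kishimoto's study of orbits of pure states \cite{K87}. The existence results known to us start from additional structure. Approximately inner flows on unital algebras have pure ground states \cite{PS}, and a non-unital version is given in \cite[Proposition 2.6]{BKR}. Some almost periodic flows can be treated through their compact closure; see the discussion in \cite[Remark 2.4]{K01}.

For compact groups, the corresponding problem is part of the theory of quasi-product actions \cite{BEEK,BEK}. Izumi proved that a faithful minimal action with simple fixed point algebra has an invariant pure state \cite{Iz}. What is needed there is proper outerness of the dual endomorphisms. For automorphisms of simple \Cs-algebras, proper outerness follows from outerness by Kishimoto's theorem \cite{K81}, and Hern\'andez Palomares and Mukohara established the same implication for all finite-index endomorphisms of separable simple \Cs-algebras \cite{HPM}. In these results the dual object is discrete, so its elements can be dealt with finitely many at a time. For a flow, both the group and its dual are continuous.

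Our main result solves the problem for flows on unital separable simple \Cs-algebras.

\begin{thmalpha}\label{thmA}
Let $\alpha$ be a flow on a unital separable simple \Cs-algebra $A$. The following are equivalent.
\begin{enumerate}
\item $\alpha$ has a covariant irreducible representation.
\item For every $\eps>0$ there is a self-adjoint $h\in A$ with $\|h\|<\eps$ such that the inner perturbation $\alpha^h$ has an invariant pure state.
\item Whenever $\alpha_t=\Ad u$ for some $t\in\R$ and some unitary $u\in A$, the unitary $u$ is fixed by $\alpha$.
\end{enumerate}
\end{thmalpha}

\noindent The substance of the theorem is the case of \emph{outer} flows, that is, flows with $\alpha_t$ outer for all $t\neq0$ (Theorem \ref{thm:outer}). Condition (3) can fail, for instance on irrational rotation algebras (Example \ref{exa}). Our argument starts from an invariant state, and we make no claim about non-unital algebras.

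In many finite algebras, $K$-theory makes condition (3) automatic.

\begin{coralpha}[Corollary \ref{cor:finite}]\label{corB}
Let $A$ be a unital separable simple \Cs-algebra with a tracial state and with $K_1(A)$ a torsion group. Then every flow on $A$ has a covariant irreducible representation, and has arbitrarily small inner perturbations with an invariant pure state.
\end{coralpha}

\noindent This covers UHF algebras, all unital simple AF algebras, and the Jiang--Su algebra. For UHF algebras the conclusion would have followed from the Powers--Sakai conjecture that all flows on them are approximately inner. That conjecture is false \cite{MS}, and we know of no earlier result that applies to all flows on the CAR algebra.

Our second application is a continuous-time form of the principle that outer actions on simple \Cs-algebras are topologically free.

\begin{coralpha}[Corollary \ref{cor:simple}]\label{corC}
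Let $\alpha$ be a flow on a unital separable simple \Cs-algebra $A$ such that $A\rtimes_\alpha\R$ is simple. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is outer.
\item $A'\cap M(A\rtimes_\alpha\R)=\C$.
\item Some irreducible representation of $A\rtimes_\alpha\R$ is irreducible on $A$.
\item Some irreducible representation of $A$ induces an irreducible representation of $A\rtimes_\alpha\R$.
\end{enumerate}
\end{coralpha}

We now describe the method and its relation to earlier work. In \cite[\S3]{HPM} the algebra is tensored with an auxiliary algebra, namely $\mathcal O_\infty$. A compression argument then shows that every nonzero concrete realization of the resulting crossed product maps onto the reduced one. It therefore carries the canonical conditional expectation, and this information is brought back to the original algebra. Our argument has a similar outline, with $A^{\rm op}$ as the auxiliary algebra and with the standard form as the concrete realization. Two further ingredients are required.

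First, a compression handles only countably many times. We reduce to that situation by showing that the relevant ideal is invariant under a large group of shifts in time and frequency. This rests on the resonance relation \eqref{eq:resonance}. The relation, and the idea of deriving it from a bicentralizer flow, are due to Houdayer and Marrakchi \cite{HM}, who used it to classify outer flows with full Connes spectrum on the hyperfinite ${\rm II}_1$ factor and to solve Connes' bicentralizer problem. Bicentralizer flows were introduced in \cite{AHHM}. We need a version for ergodic flows preserving an arbitrary faithful normal state, and we prove it directly.

Second, information about ideals only produces mixtures of states, whereas we want a pure state. We bridge this gap by repeatedly splitting vectors of the standard form into their positive and negative parts (Lemma \ref{lem:purify}). Each splitting halves a measure of impurity and at most doubles the failure of invariance. The procedure is in the spirit of the pinching arguments of Connes and Popa for ${\rm II}_1$ factors, but it requires no trace.

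\tableofcontents

\section{Preliminaries}

The following conventions are in force.
\begin{itemize}
\item Inner products are linear in the first variable, and $\omega_\zeta=\langle\,\cdot\,\zeta,\zeta\rangle$.
\item A flow on a \Cs-algebra is a point-norm continuous action of $\R$. On a von Neumann algebra we require point-$\sigma$-weak continuity.
\item If $\alpha$ has generator $\delta$, then $\alpha^h$ is the flow with generator $\delta+i[h,\cdot\,]$.
\item For $f\in L^1(\R)$ we put $\hat f(p)=\int f(t)e^{ipt}dt$ and $\alpha_f(x)=\int f(t)\alpha_t(x)dt$. The Arveson spectrum $\Sp(x)$ is normalized so that it is $\{p\}$ when $\alpha_t(x)=e^{ipt}x\neq0$.
\item Ideals are closed and two-sided, and $\K=\K(L^2(\R))$.
\item States and nondegenerate representations are extended to multiplier algebras. If states converge weak$^*$ to a state, then they converge on multipliers.
\end{itemize}
We also use that a state vanishing on the kernel of a representation is a weak$^*$ limit of finite convex combinations of its vector states. See \cite{Ped} for general background.

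\subsection{Flows and crossed products}

Let $\alpha$ be a flow on a unital \Cs-algebra $C$. The canonical unitaries in $M(C\rtimes_\alpha\R)$ are denoted by $\lambda_t$. The dual flow $\gamma$ fixes $C$ and satisfies $\gamma_p(\lambda_t)=e^{ipt}\lambda_t$. We regard $f\in L^1(\R)$ as the element $\int f(t)\lambda_tdt$ of the crossed product. An invariant state $\psi$ of $C$ has a covariant GNS representation with cyclic vector $\xi_\psi$. We write $\rho_\psi$ for its integrated form and $\hat\psi$ for the vector state of $\xi_\psi$ on the crossed product, so that $\hat\psi(a\lambda_t)=\psi(a)$.

\begin{lem}\label{lem:coeff}
Let $f\in C_c(\R)$ and $d\in C\rtimes_\alpha\R$. There is a bounded family $(x_r)_{r\in\R}$ in $C$ such that, for every covariant representation $(\pi,U)$ with integrated form $\rho$,
\[
\frac1{2\pi}\int e^{-ipr}\rho(\gamma_p(f^*df))\,dp=\pi(x_r)U_r .
\]
All matrix coefficients of the integrand are absolutely integrable.
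\end{lem}
\begin{proof}
Write $U_t=e^{itH}$. Then $\rho(\gamma_p(f))=\hat f(H+p)$, so $\frac1{2\pi}\int\|\rho(\gamma_p(f))\zeta\|^2dp=\|f\|_2^2\|\zeta\|^2$. This gives absolute integrability and bounds the norm of the integral by $\|f\|_2^2\|d\|$. If $d\in C_c(\R,C)$, then $f^*df\in C_c(\R,C)$, and Fourier inversion gives the formula with $x_r=(f^*df)(r)$. A faithful representation shows that $\|x_r\|\le\|f\|_2^2\|d\|$. The general case follows by continuity.
\end{proof}

\subsection{Proper outerness and the property (BEK)}

\begin{lem}\label{lem:compress}
Let $\alpha$ be an outer flow on a unital simple \Cs-algebra $A$, and let $\omega$ be a pure state. Given finite sets $F\subset A$ and $R\subset\R\setminus\{0\}$ and $\eps>0$, there is a positive $c\in A$ of norm one with
\[
\|cac-\omega(a)c^2\|<\eps\quad\text{and}\quad\|ca\,\alpha_r(c)\|<\eps\qquad(a\in F,\ r\in R).
\]
\end{lem}
\begin{proof}
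By excision \cite[Proposition 2.2]{AAP}, the first inequality holds for all positive contractions in some nonzero hereditary subalgebra. By \cite[Lemma 1.1]{K81}, for fixed $a$ and $r\ne0$ the infimum of $\|ca\,\alpha_r(c)\|$ over the positive norm-one elements of any nonzero hereditary subalgebra is zero. Passing successively to smaller hereditary subalgebras, as in \cite[Lemma 3.2]{K81} or \cite[\S4.1]{HPM}, we can treat finitely many pairs $(a,r)$ at once.
\end{proof}

\begin{thm}[{\cite[Theorem 10.4]{OP}}]\label{thm:OP}
Let $\beta$ be an automorphism of a separable \Cs-algebra whose crossed product by $\Z$ is simple. Then there is an irreducible representation $\rho$ such that $\rho\circ\beta^k$ is inequivalent to $\rho$ for all $k\neq0$.
\end{thm}

The condition in the next theorem is called the \emph{property (BEK)} in \cite{Iz}. See also the appendix of \cite{HPM} for its proof.

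\begin{thm}[{\cite[Theorem 3.1]{BEK}}]\label{thm:BEK}
Let $P\subset Q$ be separable \Cs-algebras. Suppose that
\begin{equation}\label{eq:BEK}
\sup\{\|xuy\| : u\in P,\ \|u\|\le1\}=1
\end{equation}
for all $x,y\in Q$ of norm one. Then $Q$ has a faithful irreducible representation whose restriction to $P$ is irreducible.
\end{thm}

\subsection{Standard forms}

Let $(M,\cH,J,\cP)$ be a standard form \cite{Haa}. We write $\zeta b=Jb^*J\zeta$ for $b\in M$, and we use the following facts.
\begin{itemize}
\item The cone $\cP$ is self-dual, and $a\cP a^*\subset\cP$ for $a\in M$.
\item Each positive normal functional is $\omega_\eta$ for a unique $\eta\in\cP$, and $\|\eta-\eta'\|^2\le\|(\omega_\eta-\omega_{\eta'})|_M\|$.
\item If $J\zeta=\zeta$, then $\zeta=\zeta_+-\zeta_-$, where $\zeta_\pm\in\cP$ have orthogonal supports. We put $|\zeta|=\zeta_++\zeta_-$. On $M$ we have $\omega_\zeta=\omega_{|\zeta|}=\omega_{\zeta_+}+\omega_{\zeta_-}$.
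\item A flow on $M$ is implemented by a strongly continuous unitary group that commutes with $J$, preserves $\cP$, and fixes the vector of each invariant normal state.
\end{itemize}

\begin{lem}\label{lem:criterion}
Let $P\subset Q$ be \Cs-algebras, and let $x,y\in Q$ have norm one. Suppose that for every $\eps>0$ there are a representation $\sigma$ of $Q$, nondegenerate on $P$, and unit vectors $\zeta,\zeta'$ with
\[
\|\sigma(yy^*)\zeta-\zeta\|<\eps,\qquad\|\sigma(x^*x)\zeta'-\zeta'\|<\eps,\qquad\|(\omega_\zeta-\omega_{\zeta'})|_{\sigma(P)'}\|<\eps^2 .
\]
Then \eqref{eq:BEK} holds for $x$ and $y$.
\end{lem}
\begin{proof}
Represent the restrictions of $\omega_\zeta,\omega_{\zeta'}$ to $\sigma(P)'$ by vectors $\eta,\eta'$ in the cone of the standard form of $\sigma(P)'$. Then $\|\eta-\eta'\|<\eps$. The maps $n\zeta\mapsto n\eta$ and $n\eta'\mapsto n\zeta'$, for $n\in\sigma(P)'$, define intertwining partial isometries. Their product is a contraction in $\sigma(P)''$ that maps $\zeta$ to within $\eps$ of $\zeta'$. By Kaplansky density, the same holds for $\sigma(u)$ with some contraction $u\in P$. Then $\|\sigma(x^*xuyy^*)\zeta-\zeta'\|<3\eps$, so $\|xuy\|>1-3\eps$.
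\end{proof}

For $\eta\in\cP$ and self-adjoint $a,b\in M$, put
\[
s_\eta(a,b)=\langle a\eta b,\eta\rangle .
\]
This is a real, symmetric, positive semidefinite bilinear form. It is nonnegative on pairs of positive elements, and $s_\eta(a,1)=\omega_\eta(a)$. For a unit vector $\eta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\langle a\eta b,\eta\rangle|\le s_\eta(a,a)^{1/2}\|b\| .
\end{equation}
The following maximality property is due to Woronowicz \cite{Wor}. We include the short proof.

\begin{lem}\label{lem:selfpolar}
Let $A\subset M$ be a weakly dense unital \Cs-subalgebra and $\eta\in\cP$ a unit vector. Let $\Gamma$ be a real symmetric bilinear form on $A_{\rm sa}$ with $\Gamma(a,b)\ge0$ for $a,b\ge0$ and $\Gamma(a,1)=\omega_\eta(a)$. Then $\Gamma(a,a)\le s_\eta(a,a)$ for all $a\in A_{\rm sa}$.
\end{lem}
\begin{proof}
We have $-\|b\|\omega_\eta\le\Gamma(\cdot,b)\le\|b\|\omega_\eta$, and hence $|\Gamma(a,b)|\le\|b\|\|a\eta\|$. By symmetry and Kaplansky density, $\Gamma$ extends to $M_{\rm sa}$ with the same properties. The Radon--Nikodym theorem in the commutant $JMJ$ now gives self-adjoint elements $a_0=a,a_1,a_2,\dots$ of $M$ with $\|a_k\|\le\|a\|$ and $\Gamma(\cdot,a_k)=s_\eta(\cdot,a_{k+1})$. Since both forms are symmetric, $m_{j+k}=s_\eta(a_j,a_k)$ depends only on $j+k$. We have $|m_n|\le\|a\|^2$ and $m_n^2\le m_0m_{2n}$. Thus $m_1\le m_0^{1-2^{-k}}\|a\|^{2^{1-k}}$ for all $k\geq1$, and so $\Gamma(a,a)=m_1\le m_0=s_\eta(a,a)$.
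\end{proof}

\section{Proof of Theorem \ref{thmA}}

Most of this section is devoted to the following case.

\begin{thm}\label{thm:outer}
Every outer flow on a unital separable simple \Cs-algebra has a covariant irreducible representation.
\end{thm}

\subsection{Resonance for ergodic flows}\label{sec:res}

In this subsection $N\neq\C$ is a von Neumann algebra with an ergodic flow $\alpha$ and a faithful normal invariant state $\phi$. Let $\xi\in L^2(N,\phi)$ be the GNS vector, and put $U_tx\xi=\alpha_t(x)\xi$.

A \emph{Markov map} is a unital completely positive map $T\colon N\to N$ that preserves $\phi$ and commutes with $\alpha$. It is automatically normal, and it acts on $L^2(N,\phi)$ as the contraction $x\xi\mapsto T(x)\xi$. The Markov maps form a compact set in the point-$\sigma$-weak topology, which agrees on them with the weak operator topology.

\begin{defn}
For $p\in\R$ and $\delta>0$, let $\cT(p,\delta)$ be the set of Markov maps in the point-$\sigma$-weak closure of the maps
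\[
x\mapsto\sum_{i=1}^nz_i^*xz_i,\qquad z_i\in N,\quad\Sp(z_i)\subset[p-\delta,p+\delta].
\]
Put $\cT(p)=\bigcap_{\delta>0}\cT(p,\delta)$. We call a closed subgroup $L\subset\R^2$ \emph{large} if it is cocompact or contains $\{0\}\times\R$.
\end{defn}

These sets of Markov maps are compact and convex. They satisfy $\cT(p)\cT(p')\subset\cT(p+p')$: spectra add under multiplication, and one can pass to the two limits in turn because Markov maps are normal.

\begin{prop}[cf.\ \cite{HM}]\label{prop:res}
There are a Markov map $E$ and a large subgroup $L\subset\R^2$ such that $E\circ\alpha_t\in\cT(p)$ for all $(t,p)\in L$.
\end{prop}
\begin{proof}
The spectrum of an ergodic flow equals its Connes spectrum, so it is a closed subgroup of $\R$. It is nonzero because $N\neq\C$. Suppose that it is $q\Z$. Then $N$ is generated by a unitary $u$ with $\alpha_t(u)=e^{iqt}u$, and $\id=u^{*n}(\cdot)u^n\in\cT(nq)$ for all $n\in\Z$. In this case take $E=\id$ and $L=(2\pi/q)\Z\times q\Z$. From now on we assume that the spectrum is $\R$.

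\emph{Step 1: averaged maps.} Let $m_s$ denote the $\sigma$-weak limit of $\frac1{2n}\int_{-n}^nds$ along a fixed free ultrafilter. The mean ergodic theorem gives $m_s(\alpha_s(x))=\phi(x)1$. For $y\in N$ with compact spectrum, put
\[
T_y(x)=m_s\big(\alpha_s(y)^*\,x\,\alpha_s(y)\big).
\]
This map commutes with $\alpha$ and satisfies $T_y(1)=\phi(y^*y)1$. Moreover
\[
\phi(T_y(x))=\phi\big(y^*m_s(\alpha_{-s}(x))y\big)=\phi(y^*y)\phi(x).
\]
Approximating the integrals by Riemann sums, we obtain
\begin{equation}\label{eq:Ty}
T_y\in\phi(y^*y)\,\cT(p,\delta)\qquad\text{if }\ y\neq0\ \text{ and }\ \Sp(y)\subset[p-\delta,p+\delta].
\end{equation}
By compactness, every $\cT(p)$ is nonempty.

\emph{Step 2: the bicentralizer flow.} The set $\cT(0)$ is a compact convex semigroup of contractions containing the identity. Let $\cK\subset L^2(N,\phi)$ be its space of fixed vectors. For any finite tuple of vectors, the element of least norm in its $\cT(0)$-orbit is fixed, so it is the orthogonal projection of the tuple onto $\cK$. Hence the projection onto $\cK$ is given by some $E\in\cT(0)$.

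Let $T\in\cT(p)$, $T'\in\cT(-p)$ and $\eta\in\cK$. Then $T'ET\eta=\eta$, so $\|ET\eta\|=\|\eta\|\ge\|T\eta\|$ and $T\eta\in\cK$. Likewise $T'\cK\subset\cK$, and $T|_\cK$ and $T'|_\cK$ are mutually inverse contractions. Thus $\beta_p=T|_\cK$ is a unitary that does not depend on $T$. The $\beta_p$ form a group commuting with $U$, and they restrict to contractions of $E(N)$ in the operator norm.

Suppose that $p_k\to p$, $\delta_k\to0$ and $T_k\in\cT(p_k,\delta_k)$. All cluster points of $(T_k)$ lie in $\cT(p)$. So for $\eta\in\cK$ we have $T_k\eta\to\beta_p\eta$ weakly, and then in norm because $\|T_k\eta\|\le\|\beta_p\eta\|$. It follows that $\beta$ is strongly continuous and that
\begin{equation}\label{eq:unif}
\lim_{\delta\to0}\ \sup\{\|T\eta-\beta_p\eta\| : |p|\le R,\ T\in\cT(p,\delta)\}=0\qquad(\eta\in\cK,\ R>0).
\end{equation}

\emph{Step 3: a formula for $T_y$.} Let $y$ have compact spectrum, and let $\nu_y$ be the spectral measure of $y\xi$ for $U$. Choose finitely many Schwartz functions $f_k$ such that $\hat f_k$ is supported in $[p_k-\delta,p_k+\delta]$ and $\sum_k|\hat f_k|^2=1$ near $\Sp(y)$. Put $y_k=\alpha_{f_k}(y)$. The expression $m_s(\alpha_s(y')^*x\,\alpha_s(y''))$ is unchanged when $\alpha_t$ is applied to both $y'$ and $y''$. Therefore
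\[
\sum_kT_{y_k}(x)=\sum_km_s\big(\alpha_s(y)^*\,x\,\alpha_s(\alpha_{f_k^**f_k}(y))\big)=T_y(x).
\]
Also $\phi(y_k^*y_k)=\int|\hat f_k|^2d\nu_y$. Letting $\delta\to0$ and using \eqref{eq:Ty} and \eqref{eq:unif}, we get
\begin{equation}\label{eq:formula}
T_y\eta=\int\beta_p\eta\;d\nu_y(p)\qquad(\eta\in\cK).
\end{equation}

\emph{Step 4: resonance.} Write $U_s\beta_p=\int e^{i(sq+pr)}dP(q,r)$ on $\cK$, and let $\Lambda\subset\R^2$ be the support of the spectral measure $P$. For $x\in E(N)$ put $\mu_x=\langle P(\cdot)x\xi,x\xi\rangle$. Let $x,y\in E(N)$ have compact spectrum. By invariance of $\phi$ and symmetry of the mean,
\[
\phi(x^*T_y(x))=m_s\,\phi\big(\alpha_{-s}(x)^*\,y^*\,\alpha_{-s}(x)\,y\big)=\overline{\phi(y^*T_x(y))}.
\]
Evaluating both sides by \eqref{eq:formula} gives
\[
\iint\big(e^{iq'r}-e^{-iqr'}\big)\,d\mu_x(q,r)\,d\mu_y(q',r')=0 .
\]
Smoothing elements of $E(N)$ with respect to $\alpha$ and $\beta$, we can make $\mu_x$ and $\mu_y$ probability measures supported arbitrarily near any two given points of $\Lambda$. Hence
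\begin{equation}\label{eq:resonance}
qr'+q'r\in2\pi\Z\qquad\text{for all }(q,r),(q',r')\in\Lambda .
\end{equation}
By bilinearity, this also holds on the closed subgroup $\Lambda_1$ generated by $\Lambda$.

Put $L=\{(t,p):U_t|_\cK=\beta_p\}=\{(t,p):e^{i(tq-pr)}=1\text{ for all }(q,r)\in\Lambda_1\}$. If $(t,p)\in L$ and $T\in\cT(p)$, then $E\circ\alpha_t=\alpha_t\circ E=T\circ E\in\cT(p)$. It remains to see that $L$ is large.

If $\Lambda_1$ is discrete, then $L$ is cocompact. Otherwise $\Lambda_1$ contains a line $\R(q_0,r_0)$, and \eqref{eq:resonance} forces $q_0r+qr_0=0$ on $\Lambda_1$. In particular $q_0r_0=0$, and $\Lambda_1$ is a coordinate axis. If $\Lambda_1=\R\times\{0\}$, then $L=\{0\}\times\R$. If $\Lambda_1=\{0\}\times\R$, then $U$ is trivial on $\cK$. By ergodicity $\cK=\C\xi$, so $\Lambda=\{0\}$, and this case cannot occur.
\end{proof}

\subsection{Ideals of diagonal crossed products}

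Until the end of the proof of Theorem \ref{thm:outer}, $\alpha$ is an outer flow on a unital separable simple \Cs-algebra $A$, and $B=A\rtimes_\alpha\R$.

Let $A_2$ be a unital simple \Cs-algebra with a flow. We will only need $A_2=\C$ and $A_2=A^{\rm op}$. Using the diagonal flow, put
\[
C=A\otimes_{\max}A_2,\qquad D=C\rtimes\R,\qquad D_{\min}=(A\otimes_{\min}A_2)\rtimes\R .
\]
The group $\R^2$ acts continuously on $D$ by
\[
\theta_{(t,p)}\big((a\otimes b)\lambda_s\big)=e^{ips}(\alpha_t(a)\otimes b)\lambda_s ,
\]
so that $\theta_{(0,p)}=\gamma_p$. The next proposition plays the role that the maximality of the reduced crossed product plays in \cite[\S3]{HPM}.

\begin{prop}\label{prop:ideal}
If a proper ideal $I\subset D$ is invariant under a large subgroup $L\subset\R^2$, then $I$ is contained in the kernel of $D\to D_{\min}$.
\end{prop}
\begin{proof}
Otherwise there is $d_0\in I_+$ whose image in $D_{\min}$ has norm one. The element $d=(d_0-\frac12)_+$ has nonzero image in $D_{\min}$. Let $W$ be a neighbourhood of $0$ in $\R^2$ on which $\|\theta_g(d_0)-d_0\|<\frac12$. For $g\in W$ the image of $\theta_g(d_0)$ in $D/I$ has norm less than $\frac12$, so $\theta_g(d)\in I$. By invariance, $\theta_g(d)\in I$ for all $g\in W+L$.

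We choose a function $\kappa\ge0$ on $\R$ that vanishes unless $(0,p)\in W+L$ and has the form
\[
\kappa(p)=\sum_{r}c_re^{-ipr},\qquad\sum_r|c_r|<\infty,\qquad c_0>0 .
\]
If $L\supset\{0\}\times\R$, take $\kappa=1$. If $L$ is cocompact, take $\kappa(p)=k((0,p)+L)$, where $k\ge0$ is a smooth function on the torus $\R^2/L$, supported in the image of $W$, with $k(0)>0$. Here $c_0>0$ because it is the mean of a nonzero nonnegative almost periodic function.

Choose $f\in C_c(\R)$ such that $f^*df$ has nonzero image in $D_{\min}$, and let $(x_r)$ be as in Lemma \ref{lem:coeff}. Applying that lemma with $r=0$ to a faithful representation of $D_{\min}$, and using $d\geq0$, we see that $x_0$ has nonzero image in $A\otimes_{\min}A_2$. Hence there is a pure state $\omega$ of $A$ with $b=(\omega\otimes\id)(x_0)\neq0$.

Let $(\pi,U)$ be a covariant representation whose integrated form $\rho$ has kernel $I$. We have $\kappa(p)\gamma_p(f^*df)\in I$ for every $p$, so
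\begin{equation}\label{eq:relation}
\sum_rc_r\,\pi(x_r)U_r=\frac1{2\pi}\int\kappa(p)\,\rho(\gamma_p(f^*df))\,dp=0 .
\end{equation}
Fix $\eps>0$. Approximate finitely many of the $x_r$ by elements of the algebraic tensor product and apply Lemma \ref{lem:compress}. This gives a positive $c\in A=A\otimes1$ of norm one with
\[
c_0\|cx_0c-c^2\otimes b\|+\sum_{r\neq0}|c_r|\,\|cx_r\alpha_r(c)\|<\eps .
\]
Multiplying \eqref{eq:relation} on both sides by $\pi(c)$, we get $c_0\|\pi(c^2\otimes b)\|<\eps$. The algebraic tensor product of $A$ and $A_2$ is a simple algebra, so $\pi$ induces a \Cs-norm on it. Every such norm is a cross norm, so $c_0\|b\|<\eps$. Since $\eps$ is arbitrary, this contradicts $b\ne0$.
\end{proof}

\begin{nota}\label{nota}
Let $\phi$ be an extremal invariant state of $A$ that is not pure. Put $M=\pi_\phi(A)''$, regard $A$ as a subalgebra of $M$, and extend $\alpha$ and $\phi$ to $M$. Let $(M,\cH,J,\cP)$ be the standard form, $U$ the canonical implementation of $\alpha$, and $\xi\in\cP$ the vector of $\phi$. For $\zeta\in\cH$, put
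\[
\Delta(\zeta)=\int\|U_t\zeta-\zeta\|^2\,\tfrac12e^{-|t|}dt .
\]
\end{nota}

\begin{lem}\label{lem:product}
With Notation \ref{nota}, the following hold.
\begin{enumerate}
\item The representation $\rho_\phi$ of $B$ is faithful.
\item For each unit vector $\eta\in\cP$ there is a net of finite families $(\zeta_j)_j$ in $\cH$ such that $J\zeta_j=\zeta_j$, $\sum_j\|\zeta_j\|^2=1$,
\[
\sum_j\langle a\zeta_jb,\zeta_j\rangle\to\omega_\eta(a)\omega_\eta(b)\quad(a,b\in A_{\rm sa}),\qquad\limsup\sum_j\Delta(\zeta_j)\le2\Delta(\eta).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $e\in M$ be the support of $\phi$, and put $N=eMe$. Then $\phi$ is faithful on $N$, and $N\ne\C e$ because $\phi$ is not pure. If $x\in N$ is invariant and $0\le x\le e$, then $a\mapsto\langle a\xi x,\xi\rangle$ is an invariant positive functional dominated by $\phi$. By extremality it is a multiple of $\phi$, so $x\in\C e$. Thus the flow on $N$ is ergodic. Let $E$ and $L$ be given by Proposition \ref{prop:res}.

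We treat two representations $\rho$ of $D$ together. In the first, $A_2=\C$ and $\rho$ is the representation of $D=B$ on $\overline{M\xi}$, which is $\rho_\phi$. In the second, $A_2=A^{\rm op}$ and $\rho$ acts on $\cH$ by $\rho((a\otimes b)\lambda_s)\zeta=a(U_s\zeta)b$.

Fix $g=(t,p)\in L$. If $z\in N$ and $\Sp(z)\subset[p-\delta,p+\delta]$, then $\|U_sz\xi-e^{ips}z\xi\|\le\delta|s|\|z\xi\|$. Approximate $E\circ\alpha_t\in\cT(p)$ by maps $\sum_iz_i^*(\cdot)z_i$, with $\delta\to0$. The functionals $\sum_i\omega_{z_i\xi}\circ\rho$ then converge to a state $\Psi_g$ of $D$, given by
\[
\Psi_g\big((a\otimes b)\lambda_s\big)=e^{ips}\big\langle E(e\alpha_t(a)e)\,\xi b,\ \xi\big\rangle .
\]
Each $\Psi_g$ vanishes on $\ker\rho$, and $\Psi_g=\Psi_0\circ\theta_g$. So the largest ideal annihilated by all the $\Psi_g$, $g\in L$, is proper, is $L$-invariant, and contains $\ker\rho$. By Proposition \ref{prop:ideal}, $\ker\rho$ lies in the kernel of $D\to D_{\min}$. For $A_2=\C$ this is (1).

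For (2), take $A_2=A^{\rm op}$. The algebra $D_{\min}$ acts on $\cH\otimes\cH$, with $A$ acting on the left of the first factor, $A^{\rm op}$ on the right of the second, and $\lambda_t$ as $U_t\otimes U_t$. The vector $\eta\otimes\eta$ defines a state $\Psi$ of $D$ that vanishes on $\ker\rho$. Hence $\Psi$ is a limit of states $\sum_j\omega_{\zeta_j}\circ\rho$. We have $\Psi(a\otimes b)=\omega_\eta(a)\omega_\eta(b)$ and $\Psi(\lambda_t)=\langle U_t\eta,\eta\rangle^2$, where $\langle U_t\eta,\eta\rangle$ is real. Since $1-x^2\le2(1-x)$ for real $x$,
\[
\sum_j\Delta(\zeta_j)\to\int\big(2-2\langle U_t\eta,\eta\rangle^2\big)\tfrac12e^{-|t|}dt\le2\Delta(\eta).
\]

Finally, replace each $\zeta_j$ by the two $J$-fixed vectors $(\zeta_j+J\zeta_j)/2$ and $(\zeta_j-J\zeta_j)/2i$. On $B(\cH)$ this replaces $\omega_{\zeta_j}$ by $\frac12(\omega_{\zeta_j}+\omega_{J\zeta_j})$. The limits are unchanged, because $\Delta(J\zeta)=\Delta(\zeta)$ and $\langle a(J\zeta)b,J\zeta\rangle=\langle b\zeta a,\zeta\rangle$ for self-adjoint $a,b$.
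\end{proof}

\subsection{Purification}

We keep Notation \ref{nota}. For a finite set $F\subset A_{\rm sa}$ and $0\neq\eta\in\cP$, put
\[
V_F(\eta)=\sum_{a\in F}\Big(s_\eta(a,a)-\frac{\omega_\eta(a)^2}{\|\eta\|^2}\Big),
\]
and put $V_F(0)=0$. Both $V_F$ and $\Delta$ are homogeneous of degree two. For a unit vector $\eta$,
\[
V_F(\eta)=\sum_{a\in F}s_\eta\big(a-\omega_\eta(a),\,a-\omega_\eta(a)\big)\ge0 .
\]
By \eqref{eq:CS}, this quantity controls the correlation in the vector $\eta$ between $F$ and the whole commutant $M'$.

\begin{lem}\label{lem:purify}
For each finite $F\subset A_{\rm sa}$, the infimum of $V_F+\Delta$ over the unit vectors of $\cP$ is zero.
\end{lem}
\begin{proof}
For $\mu>0$, let $m(\mu)$ be the infimum of $V_F+\mu\Delta$ over the unit vectors of $\cP$. Since $\Delta(\xi)=0$, we have $0\le m(\mu)\le V_F(\xi)$ for all $\mu$. It therefore suffices to prove
\begin{equation}\label{eq:halving}
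m(\mu)\le\tfrac12\,m(4\mu),
\end{equation}
for then $m(1)\le2^{-k}V_F(\xi)$ for every $k$.

Fix a unit vector $\eta\in\cP$. Take families $(\zeta_j)_j$ as in Lemma \ref{lem:product} (2), and write $\zeta_j=\zeta_{j,+}-\zeta_{j,-}$. Note that $\sum_{j,\pm}\|\zeta_{j,\pm}\|^2=1$.

For a $J$-fixed vector $\zeta$ we have $\zeta_+\perp\zeta_-$, and hence
\[
\|U_t\zeta-\zeta\|^2=\sum_\pm\|U_t\zeta_\pm-\zeta_\pm\|^2+2\langle U_t\zeta_+,\zeta_-\rangle+2\langle U_t\zeta_-,\zeta_+\rangle .
\]
The last two terms are nonnegative because $U_t\cP=\cP$. Thus
\begin{equation}\label{eq:Delta}
\limsup\sum_{j,\pm}\Delta(\zeta_{j,\pm})\le2\Delta(\eta).
\end{equation}

Next let $a\in F$. The parallelogram law gives
\[
\sum_{j,\pm}s_{\zeta_{j,\pm}}(a,a)=\frac12\sum_js_{|\zeta_j|}(a,a)+\frac12\sum_j\langle a\zeta_ja,\zeta_j\rangle .
\]
The last sum converges to $\omega_\eta(a)^2$. On $A$ we have $\sum_j\omega_{|\zeta_j|}=\sum_j\omega_{\zeta_j}\to\omega_\eta$. So every pointwise cluster point of the forms $\sum_js_{|\zeta_j|}$ on $A_{\rm sa}$ satisfies the hypotheses of Lemma \ref{lem:selfpolar}. Therefore
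\[
\limsup\sum_{j,\pm}s_{\zeta_{j,\pm}}(a,a)\le\frac12s_\eta(a,a)+\frac12\omega_\eta(a)^2 .
\]
On the other hand, by the Cauchy--Schwarz inequality, omitting zero vectors,
\[
\sum_{j,\pm}\frac{\omega_{\zeta_{j,\pm}}(a)^2}{\|\zeta_{j,\pm}\|^2}\ge\Big(\sum_j\omega_{\zeta_j}(a)\Big)^2\to\omega_\eta(a)^2 .
\]
Subtracting and summing over $a\in F$, we obtain
\begin{equation}\label{eq:V}
\limsup\sum_{j,\pm}V_F(\zeta_{j,\pm})\le\tfrac12V_F(\eta).
\end{equation}
By homogeneity, $m(\mu)\le\sum_{j,\pm}(V_F+\mu\Delta)(\zeta_{j,\pm})$. So \eqref{eq:Delta} and \eqref{eq:V} give
\[
m(\mu)\le\tfrac12\big(V_F(\eta)+4\mu\Delta(\eta)\big).
\]
Taking the infimum over $\eta$ proves \eqref{eq:halving}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
If there is an invariant pure state, we use its GNS representation. So assume that there is none.

We first note that $\rho_\psi$ is faithful on $B$ for every invariant state $\psi$. Indeed, the invariant states $\psi'$ for which $\hat\psi'$ vanishes on $\ker\rho_\psi$ form a nonempty closed face of the set of invariant states. An extreme point $\phi$ of this face is an extremal invariant state, and it is not pure. Thus $\ker\rho_\psi\subset\ker\rho_\phi=0$ by Lemma \ref{lem:product} (1).

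Now fix any extremal invariant state $\phi$ and use Notation \ref{nota}. Let $\sigma$ be the representation of $B$ on $\cH$ given by the left action and $U$. By Lemma \ref{lem:purify} and separability, there are unit vectors $\eta_k\in\cP$ with $\Delta(\eta_k)\to0$ and $V_{\{a\}}(\eta_k)\to0$ for all $a\in A_{\rm sa}$. Passing to a subsequence, we may assume that $\omega_{\eta_k}|_A$ converges to a state $\psi$.

Writing $U_t=e^{itH}$, we have $\Delta(\zeta)=\langle2H^2(1+H^2)^{-1}\zeta,\zeta\rangle$. So $\|U_t\eta_k-\eta_k\|\to0$ for every $t$. It follows that $\psi$ is invariant and that $\omega_{\eta_k}\circ\sigma\to\hat\psi$ on $B$, hence on $M(B)$. Moreover, \eqref{eq:CS} gives
\begin{equation}\label{eq:pure}
\sup_{n\in M',\ \|n\|\le1}\big|\langle na\eta_k,\eta_k\rangle-\psi(a)\langle n\eta_k,\eta_k\rangle\big|\to0\qquad(a\in A).
\end{equation}

We verify \eqref{eq:BEK} for the inclusion of $A$ in the separable \Cs-algebra $A+B\subset M(B)$. Let $x,y\in A+B$ have norm one, and let $\eps>0$. The representation $\rho_\psi$ is faithful on $M(B)$, and $\xi_\psi$ is cyclic for $A$. So there are $c,d\in A$ with $\psi(c^*c)=\psi(d^*d)=1$ and
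\[
\hat\psi\big(c^*(1-yy^*)^2c\big)<\eps^2,\qquad\hat\psi\big(d^*(1-x^*x)^2d\big)<\eps^2 .
\]
Let $\zeta_k$ and $\zeta_k'$ be the normalizations of $c\eta_k$ and $d\eta_k$. For large $k$ we have $\|\sigma(yy^*)\zeta_k-\zeta_k\|<\eps$ and $\|\sigma(x^*x)\zeta'_k-\zeta'_k\|<\eps$. Apply \eqref{eq:pure} to $c^*c$ and $d^*d$. It shows that on $M'=\sigma(A)'$, both $\omega_{\zeta_k}-\omega_{\eta_k}$ and $\omega_{\zeta_k'}-\omega_{\eta_k}$ tend to zero in norm. Lemma \ref{lem:criterion} now gives \eqref{eq:BEK}.

By Theorem \ref{thm:BEK}, the algebra $A+B$ has a faithful irreducible representation that is irreducible on $A$. It is nondegenerate on the ideal $B$, so its restriction to $A$ is covariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
$(1)\Rightarrow(2)$. Let $\pi$ be irreducible and covariant, with $U_t=e^{itH}$. Choose a unit vector $\zeta$ in the domain of $H$ such that $\|(H-\mu)\zeta\|<\eps$, where $\mu=\langle H\zeta,\zeta\rangle$. As $(H-\mu)\zeta\perp\zeta$, some self-adjoint operator of norm less than $\eps$ maps $\zeta$ to $-(H-\mu)\zeta$. By Kadison transitivity, the same holds for $\pi(h)$ with a self-adjoint $h\in A$, $\|h\|<\eps$. The operator $H+\pi(h)$ implements $\alpha^h$ and has $\zeta$ as an eigenvector. So the pure state $\omega_\zeta\circ\pi$ is $\alpha^h$-invariant.

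$(2)\Rightarrow(1)$. The GNS representation of the pure state is covariant for $\alpha^h$, and hence for $\alpha$.

$(1)\Rightarrow(3)$. If $\alpha_t=\Ad u$, then $\pi(u)$ is a scalar multiple of $U_t$, so it commutes with every $U_s$. Since $\pi$ is faithful, $u$ is fixed.

$(3)\Rightarrow(1)$. If $\alpha$ is outer, apply Theorem \ref{thm:outer}. Otherwise $\alpha_T=\Ad u$ for some $T>0$ and some fixed unitary $u$. Put $B=A\rtimes_\alpha\R$ and $p_0=2\pi/T$. The unitary $z=u^*\lambda_T$ is central in $M(B)$, and $\gamma_p(z)=e^{ipT}z$. Let $B_1$ be the quotient of $B$ by the ideal generated by $z-1$, and let $\beta$ be the automorphism of $B_1$ induced by $\gamma_{p_0}$. Then $(B,\gamma)$ is induced from the action of $p_0\Z$ on $B_1$. By Green's imprimitivity theorem, $B_1\rtimes_\beta\Z$ is Morita equivalent to $B\rtimes_\gamma\R\cong A\otimes\K$; see \cite[Proposition 3.53 and Corollary 4.17]{Wil}. So $B_1\rtimes_\beta\Z$ is simple.

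Let $\rho$ be an irreducible representation of $B_1$ as in Theorem \ref{thm:OP}, and let $(\pi,U)$ be the corresponding covariant representation of $A$. The flow $\Ad U$ on $\pi(A)'$ is ergodic. It is also $T$-periodic, because $U_T=\pi(u)$. If $\pi(A)'\neq\C$, it therefore contains a unitary $w$ with $U_swU_s^*=e^{ikp_0s}w$ for some $k\neq0$. Then $w^*\rho(\cdot)w=\rho\circ\beta^k$, contrary to the choice of $\rho$. Hence $\pi$ is irreducible.
\end{proof}

\section{Applications}

\subsection{Flows on finite \Cs-algebras}

The obstruction in Theorem \ref{thmA} does occur.

\begin{exa}\label{exa}
Let $\vartheta$ be irrational, and let $A$ be the rotation algebra generated by unitaries $u,v$ with $uv=e^{2\pi i\vartheta}vu$. Define $\alpha_s(u)=e^{2\pi is}u$ and $\alpha_s(v)=e^{2\pi i\vartheta s}v$. Then $\alpha_1=\Ad u$, and $u$ is not fixed by $\alpha$. So $\alpha$ has no covariant irreducible representation.
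\end{exa}

In the presence of a trace, the obstruction is always detected by $K_1$.

\begin{cor}\label{cor:finite}
Let $A$ be a unital separable simple \Cs-algebra with a tracial state and with $K_1(A)$ a torsion group. Then every flow on $A$ satisfies the conditions of Theorem \ref{thmA}.
\end{cor}
\begin{proof}
Suppose that $\alpha_t=\Ad u$. Each $\alpha_s(u)$ also implements $\alpha_t$, and $A$ has trivial center, so $\alpha_s(u)=e^{iqs}u$ for some $q\in\R$. By averaging, $A$ has an invariant tracial state $\tau$. Let $\delta$ be the generator of $\alpha$. The formula $[v]\mapsto-i(\tau\otimes{\rm Tr})(v^*\delta(v))$, for unitary matrices $v$ over the domain of $\delta$, defines a homomorphism $K_1(A)\to\R$ \cite{Con}. It is zero because $K_1(A)$ is a torsion group, and its value at $[u]$ is $q$. So $u$ is fixed, which is condition (3).
\end{proof}

\subsection{Flows with simple crossed product}

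Put $B=A\rtimes_\alpha\R$. The regular representation embeds $B$ in $M(A\otimes\K)$. For a representation $\pi$ of $A$ on $\cH$, the induced representation $\Ind\pi$ is the restriction of $\pi\otimes\id$ to $B$. It acts on $L^2(\R,\cH)$ by
\[
(a\zeta)(t)=\pi(\alpha_{-t}(a))\zeta(t),\qquad(\lambda_s\zeta)(t)=\zeta(t-s).
\]
The passage from (3) to (4) below is a duality of the kind studied in \cite{K87}. We include a direct proof.

\begin{cor}\label{cor:simple}
Let $\alpha$ be a flow on a unital separable simple \Cs-algebra $A$, and suppose that $B$ is simple. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is outer.
\item $A'\cap M(B)=\C$.
\item Some irreducible representation of $B$ is irreducible on $A$.
\item $\Ind\sigma$ is irreducible for some irreducible representation $\sigma$ of $A$.
\end{enumerate}
\end{cor}
\begin{proof}
The implication $(1)\Rightarrow(3)$ is Theorem \ref{thm:outer}. The implication $(3)\Rightarrow(2)$ holds because the representation is faithful on $M(B)$.

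Suppose that $\alpha_T=\Ad u$ with $T\neq0$. Then $u^*\lambda_T$ commutes with $A$ and is not fixed by $\gamma$, so (2) fails. For any $\sigma$, the non-scalar operator $\zeta\mapsto\sigma(u)\zeta(\cdot+T)$ commutes with $\Ind\sigma$, so (4) fails. Thus each of (2) and (4) implies (1).

It remains to prove $(3)\Rightarrow(4)$. Let $(\pi,U)$ be covariant on $\cH$, with $\pi$ irreducible. Conjugation by the unitary $\zeta(t)\mapsto U_t\zeta(t)$ carries $\Ind\pi$ to the pair $(\pi\otimes1,\,U\otimes\lambda)$, which generates $B(\cH)\bar\otimes\lambda(\R)''$. It follows that $\Ind\pi(B)'$ is generated by the unitary group $R_s=U_{-s}\otimes\lambda_s$. So a vector state on this commutant is determined by the spectral measure of the vector for $R$.

We verify \eqref{eq:BEK} for $B\subset B+A\otimes\K$. Since $A\otimes\K$ is an essential ideal, it suffices to consider $x,y\in A\otimes\K$ of norm one. Fix $\eps>0$ and an invariant state $\psi$ of $A$. For $c=\sum_ic_i\otimes f_i$ in the algebraic tensor product of $A$ and $C_c(\R)$, and a vector $\eta$ in a representation of $A$, write $c\eta=\sum_ic_i\eta\otimes f_i$. Since $\pi_\psi\otimes\id$ is faithful, we can choose such elements $c,d$ so that $c\xi_\psi$ and $d\xi_\psi$ are unit vectors, moved by less than $\eps$ by $yy^*$ and $x^*x$ respectively.

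Consider the function
\[
s\mapsto\sum_{i,l}\psi(c_l^*\alpha_{-s}(c_i))\langle\lambda_sf_i,f_l\rangle .
\]
It is a diagonal coefficient of a unitary group at the unit vector $c\xi_\psi$, and it has compact support. So it is the Fourier transform of a probability density $g_c$. Define $g_d$ in the same way. Let $\chi_n$ be the uniform density on $[-n,n]$, and choose $n$ so large that $\|g_c*\chi_n-g_d*\chi_n\|_1<\eps^2$.

The algebra $B$ is not elementary, since otherwise $B\rtimes_\gamma\R\cong B\otimes C_0(\R)$ would not be simple. By Glimm's lemma, the state $\int\chi_n(p)\,\hat\psi\circ\gamma_p\,dp$ of $B$ is therefore the limit of the vector states of some unit vectors $\eta_j\in\cH$. Their restrictions to $A$ converge to $\psi$. So $\|c\eta_j\|\to1$ and $\|d\eta_j\|\to1$, and for large $j$ the normalizations of these vectors are moved by less than $\eps$ by $yy^*$ and $x^*x$ respectively. Furthermore,
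\[
\langle R_sc\eta_j,c\eta_j\rangle=\sum_{i,l}\big\langle\pi(c_l^*\alpha_{-s}(c_i))U_{-s}\eta_j,\eta_j\big\rangle\langle\lambda_sf_i,f_l\rangle\to\hat\chi_n(s)\hat g_c(s).
\]
These functions are uniformly bounded and have a common compact support. Hence the spectral measures of the vectors $c\eta_j$ have densities that converge pointwise to $g_c*\chi_n$. The total masses converge as well, so the convergence holds in $L^1$ by Scheff\'e's lemma. The same is true with $d$ in place of $c$. Lemma \ref{lem:criterion} now gives \eqref{eq:BEK}.

By Theorem \ref{thm:BEK}, the algebra $B+A\otimes\K$ has a faithful irreducible representation that is irreducible on $B$. On the ideal $A\otimes\K$ it is equivalent to $\sigma\otimes\id$ for an irreducible representation $\sigma$ of $A$. Its restriction to $B$ is then equivalent to $\Ind\sigma$.
\end{proof}

\end{document}
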